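\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Fl}{\mathcal F\ell_n^{\geq 0}}
\newcommand{\R}{\mathbb R}

\title{Positroid quotients beyond lattice path matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benedetti and Knauer characterized the quotient relation between two lattice path matroids (LPMs). We remove the LPM hypothesis from either one of the two: we characterize all positroid quotients and lifts of an LPM and recognize them in polynomial time, for every difference of ranks. More generally, whether a positroid $N$ is a quotient of a positroid $M$ can be decided in time polynomial in the size of the ground set and the number of connected flats of $M$.

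If $M$ and the dual of $N$ are interval positroids, we show that every quotient comes from the nonnegative flag variety. Loops and coloops aside, neither class can be enlarged. With the two classes exchanged, the quotient problem is coNP-complete.

We deduce the conjecture of Mcalmon, Oh, and Xiang for the former pairs and prove its matroidal version for all multi-path matroids. We also give a full flag of positroids that is representable over no field.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{positroid} is the matroid of a real matrix of full row rank whose maximal minors are nonnegative. These matroids go back to da Silva~\cite{dS87} and to Postnikov~\cite{Pos06}, who showed that they index the cells of the nonnegative Grassmannian. A positroid may have exponentially many bases, but it is encoded by a single decorated permutation.

Matroid quotients model the inclusion of one linear subspace in another, see~\cite{Hig68,Kun86,Oxl11}. A matroid $N$ is a quotient of $M$, and $M$ is a lift of $N$, if every circuit of $M$ is a union of circuits of $N$. As this definition involves all circuits, it is not clear how to read it off from two decorated permutations.

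Benedetti and Knauer~\cite[Theorem 19]{BK24} solved this problem for \emph{lattice path matroids} (LPMs). The bases of the LPM $M[U,L]$ are the sets of North steps of the lattice paths between an upper path $U$ and a lower path $L$, see~\cite{BdMN03}. They proved that $M[U',L']$ is a quotient of $M[U,L]$ exactly if $U'\subseteq U$, $L'\subseteq L$, and a certain greedy pairing of the remaining steps is good. They also showed that such quotients come from the nonnegative flag variety $\Fl$, and confirmed for LPMs a conjecture of Mcalmon, Oh, and Xiang~\cite{MOX19,OX22}. Since an LPM has many positroid quotients that are not LPMs, we ask:
\begin{quote}
Which positroids are quotients of a given LPM, and how far does the theory of LPM quotients extend?
\end{quote}

The closest later work is by Chen, Fei, Gao, Sun, and Zhang~\cite{CFGSZ26}. Extending~\cite{BCT22}, they characterize the positroid quotients of \emph{uniform} matroids. They also express LPM quotients through Grassmann necklaces, and disprove the above conjecture in general. For rank difference one, the nonnegatively representable quotients are described by Boretsky, Eur, and Williams~\cite{BEW22} and by Rizer and Yip~\cite{RY26}. The poset of LPM quotients is studied further in~\cite{BDKL25}.

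Our main result is Theorem~\ref{thm:main}. It gives a criterion for $N$ to be a quotient of $M$ that applies to arbitrary positroids, and tests it in polynomial time per connected flat of $M$. In particular, the test is polynomial as soon as \emph{one} of the two positroids is an LPM. This covers both the setting of~\cite{BK24} and the uniform case of~\cite{CFGSZ26}, with no restriction on the ranks.

We then show that the LPM hypothesis splits into two halves, of which each matroid needs only one. Call a matroid an \emph{interval positroid} if each circuit spans an interval containing it. LPMs and their duals have this property. If $M$ and $N^*$ are interval positroids, then quotients have a description close to that of~\cite{BK24} and come from $\Fl$ (Theorem~\ref{thm:flag}). Proposition~\ref{prop:sharp} shows that these classes are optimal. If instead $N$ and $M^*$ are interval positroids, the problem is coNP-complete (Theorem~\ref{thm:hard}). So the dependence on connected flats in our main result cannot be removed unless $\mathrm P=\mathrm{NP}$.

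Finally, we prove the conjecture of Mcalmon, Oh, and Xiang when $M$ and $N^*$ are interval positroids (Corollary~\ref{cor:mox}). Its version for matroid quotients holds in a larger class that contains all multi-path matroids (Theorem~\ref{thm:arc}). Example~\ref{ex:vamos} answers a question from~\cite[Section 2.2]{BK24}: a full flag of positroids need not be representable.

\section{Preliminaries}

\subsection{Positroids, arcs and gaps}

We follow~\cite{Oxl11} for matroid terminology. Positroids on $[n]$ are closed under duality, minors and cyclic rotation of the ground set~\cite{ARW16}. In algorithmic statements they are given by decorated permutations. Postnikov's network~\cite{Pos06} with unit weights then provides a representing integer matrix, so all ranks can be computed in polynomial time.

An \emph{arc} of a set $F\subseteq[n]$ is a cyclic interval in the cyclic order induced on $F$. We count $\emptyset$ and $F$ as arcs. The \emph{gaps} of a nonempty set $D\subseteq F$ in $F$ are the maximal arcs of $F$ disjoint from $D$. If $F$ is not mentioned, it is $[n]$. Two disjoint sets \emph{cross} if there are $a<b<c<d$ with $a,c$ in one set and $b,d$ in the other.

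\begin{theorem}[\cite{dS87,ARW17}]\label{thm:dS}
A matroid on $[n]$ is a positroid if and only if no circuit crosses a cocircuit disjoint from it.
\end{theorem}

We use the following standard consequences.

\begin{lemma}\label{lem:gap}
Let $M$ be a positroid of rank $k$ on $[n]$.
\begin{itemize}
\item[(a)] If $D$ is a cocircuit, then $M\setminus D$ is the direct sum of its restrictions to the gaps of $D$. Hence the ranks of these gaps add up to $k-1$.
\item[(b)] A $k$-set $B$ is a basis if and only if $|B\cap K|\le r_M(K)$ for all arcs $K$.
\end{itemize}
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:dS}, each circuit that avoids $D$ lies in a single gap. This is (a). A $k$-set that is not a basis avoids some cocircuit, so by (a) it violates the inequality in (b) on some gap. The converse is clear.
\end{proof}

\begin{definition}
A matroid on $[n]$ is an \emph{interval positroid} if for every circuit $C$ there is an interval $K$ with $C\subseteq K\subseteq\cl(C)$. It is an \emph{arc positroid} if the same holds with arcs in place of intervals.
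\end{definition}

A cocircuit disjoint from $C$ avoids $\cl(C)$, so these matroids are positroids by Theorem~\ref{thm:dS}. The first name follows Knutson's interval positroid varieties~\cite{Knu14}. For the role of connected flats in positroids see also~\cite{Bon23}.

A flat $F\ne\emptyset$ is \emph{connected} if $M|F$ is connected. Let $\cf(M)$ be the number of connected flats of $M$ after its loops have been deleted. In a loopless arc positroid, any two elements of a connected flat $F$ lie in a circuit, and hence in an arc, contained in $F$. So $F$ is an arc. Therefore
\begin{equation}\label{eq:cf}
\cf(M)\le n^2\quad\text{for every arc positroid $M$.}
\end{equation}

The LPM $M[U,L]$ is the transversal matroid presented by the intervals $[u_i,\ell_i]$, none of which contains another~\cite{BdMN03}. Allowing arcs instead of intervals gives the \emph{multi-path matroids} of Bonin and Gim\'enez~\cite{BG07}. We need one fact about transversal matroids:
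\begin{equation}\label{eq:trans}
\text{a union of circuits $Z$ meets exactly $r(Z)$ sets of the presentation.}
\end{equation}
Indeed, by K\H{o}nig's theorem $r(Z)$ is the minimum over $Y\subseteq Z$ of $|Z\setminus Y|$ plus the number of sets meeting $Y$. For a minimizer $Y$, the elements of $Z\setminus Y$ are coloops of the restriction to $Z$, so $Y=Z$.

\begin{lemma}\label{lem:examples}
Let $M$ be a transversal matroid presented by intervals (respectively, arcs). Then $M^*$ is an interval (respectively, arc) positroid. If no set of the presentation contains another, so is $M$. In particular, LPMs and their duals are interval positroids, and multi-path matroids and their duals are arc positroids.
\end{lemma}
\begin{proof}
Let $D$ be a cocircuit and let $Z$ be the union of the circuits disjoint from $D$. Then $\cl_{M^*}(D)=[n]\setminus Z$. By~\eqref{eq:trans}, $M/Z$ is presented by the sets that miss $Z$. So it is the direct sum of its restrictions to the maximal intervals (arcs) disjoint from $Z$. Its cocircuit $D$ lies in one of them. This proves the first claim.

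For the second, let $C$ be a circuit. By~\eqref{eq:trans}, an element lies in $\cl(C)$ if all sets containing it meet $C$. In the interval case, suppose that some set lies strictly between two consecutive elements of $C$. Then no set meets $C$ on both sides of it, contradicting the connectivity of $M|C$. Hence $C$ spans $[\min C,\max C]$. In the arc case, the same argument shows that at most one gap of $C$ contains a set. Then $C$ spans the complement of that gap, or all of $[n]$ if there is no such gap.
\end{proof}

\subsection{Quotients and flags}

For matroids $N$ and $M$ on $[n]$ put
\[
\delta(X)=r_M(X)-r_N(X),\qquad d=\delta([n]).
\]
We write $N\le_Q M$ if $N$ is a quotient of $M$. Each of the following is equivalent to this, see~\cite[Section 7.3]{Oxl11} and~\cite{Kun86}:
\begin{itemize}
\item[(Q1)] every flat of $N$ is a flat of $M$;
\item[(Q2)] $\delta(X)\le\delta(Y)$ whenever $X\subseteq Y$;
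\item[(Q3)] no circuit of $M$ meets a cocircuit of $N$ in exactly one element;
\item[(Q4)] $M^*\le_Q N^*$.
\end{itemize}
If $N\le_QM$, then every loop of $M$ is a loop of $N$. When this condition on loops holds, deleting the loops of $M$ from both matroids does not affect whether $N\le_QM$.

A subspace of $\R^n$ is \emph{nonnegative} if its nonzero Pl\"ucker coordinates have the same sign. The \emph{nonnegative flag variety} $\Fl$ consists of the complete flags of nonnegative subspaces. The matroids of the members of a flag are its \emph{constituents}. As in~\cite{BK24}, we write $N\trianglelefteq_Q M$ if $N$ and $M$ are represented by nonnegative subspaces $V'\subseteq V$.

\begin{theorem}[{\cite[Theorem 1.1]{BlK23}}]\label{thm:BlK}
A flag of nonnegative subspaces of consecutive dimensions extends to a point of $\Fl$.
\end{theorem}

\section{Positroid quotients of LPMs}

We first reduce the quotient relation to a family of inequalities. We then show how to test these without listing them.

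\begin{proposition}\label{prop:crit}
Let $M$ be a loopless matroid and $N$ a positroid on $[n]$. Then $N\le_QM$ if and only if
\begin{equation}\label{eq:crit}
\sum_{J\text{ gap of $D$ in $F$}}r_N(J)\ \ge\ r_N(F)
\end{equation}
for every connected flat $F$ of $M$ and every nonempty $D\subseteq F$ that avoids a basis of $M|F$.
\end{proposition}
\begin{proof}
Let $N\le_QM$. As $F\setminus D$ spans $F$ in $M$, it does so in $N$ by (Q2). Now~\eqref{eq:crit} follows from subadditivity of the rank.

If $N\not\le_QM$, some circuit $C$ of $M$ has an element $e\notin\cl_N(C-e)$. The flat $F=\cl_M(C)$ is connected. Choose a hyperplane of $N|F$ that contains $C-e$ but not $e$, and let $D$ be its complement in $F$. Then $D$ avoids the basis $C-e$ of $M|F$. By Lemma~\ref{lem:gap}(a), applied to the positroid $N|F$, the left side of~\eqref{eq:crit} equals $r_N(F)-1$.
\end{proof}

If $M$ is an LPM, then $F$ is an interval and $D$ is any nonempty set of East steps of a path through the diagram of $M|F$. If $M=U_{k,n}$, the inequalities with $F=[n]$ and $|D|=n-k$ are a restatement of the criterion in~\cite[Theorem 1.2]{CFGSZ26}.

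\begin{example}\label{ex:nonlocal}
Let $M=U_{4,6}$, and let $N$ arise from $U_{3,4}$ by doubling two points, so that $12$ and $45$ are parallel pairs. The set $D=\{3,6\}$ has two gaps of rank one, so $N\not\le_QM$. Yet $\delta$ is monotone on arcs. Such nonlocal obstructions were pointed out in~\cite{CFGSZ26}.
\end{example}

There may be exponentially many sets $D$ for one flat. To handle them at once, we compute a generating function over the bases.

Fix a positroid $M$ of rank $k$ on $[n]$. For $B\subseteq[n]$ let $h_B(t)=|B\cap[t]|$, where $0\le t\le n$. For distinct $x,y\in\{0,\dots,n\}$ put
\[
\rho(x,y)=\max\{h_B(y)-h_B(x): B\text{ a basis}\}=
\begin{cases}
r_M((x,y])&\text{if }x<y,\\
r_M([n]\setminus(y,x])-k&\text{if }x>y.
\end{cases}
\]
A \emph{point} is a pair $(t,a)\in\{0,\dots,n\}^2$, with \emph{position} $t$. A \emph{path} from $(y,a)$ to $(y',b)$ is a function $h$ on $[y,y']$ with $h(y)=a$, $h(y')=b$ and increments in $\{0,1\}$. It is \emph{valid} if $h(q)-h(p)\le\rho(p,q)$ for all distinct $p,q\in[y,y']$. By Lemma~\ref{lem:gap}(b), the valid paths from $(0,0)$ to $(n,k)$ are the functions $h_B$ of the bases.

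For a position $i$ and a point $(t,a)$ with $t>i$, define
\[
\varphi_i(t,a)=a-\rho(i,t),\qquad \psi_i(t,a)=-a-\rho(t,i).
\]

\begin{lemma}\label{lem:split}
Let $i<y<z<y'$, and let $h$ be a path on $[y,y']$ that is valid on $[y,z]$ and on $[z,y']$. If the maximum of $\varphi_i$ along $h$, or that of $\psi_i$, is attained at position $z$, then $h$ is valid.
\end{lemma}
\begin{proof}
We claim that whenever $\{v,w\}$ and $\{p,q\}$ cross,
\begin{equation}\label{eq:monge}
\rho(v,q)+\rho(p,w)\le\rho(v,w)+\rho(p,q).
\end{equation}
Place the positions $0,\dots,n$ on a circle, with the element $t$ between $t-1$ and $t$. A basis attains $\rho(v,q)$ exactly if it spans the arc of elements leading from $v$ to $q$. This arc and the one leading from $p$ to $w$ are nested. So one basis $B$ attains both $\rho(v,q)$ and $\rho(p,w)$. The left side of~\eqref{eq:monge} is then $(h_B(w)-h_B(v))+(h_B(q)-h_B(p))$, which proves the claim.

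Now let $p,q\in[y,y']$ lie on opposite sides of $z$. Then $\{i,z\}$ and $\{p,q\}$ cross. Write $h(q)-h(p)=(h(q)-h(z))+(h(z)-h(p))$. If $\varphi_i$ is maximal at $z$, this is at most $\rho(i,q)-\rho(i,z)+\rho(p,z)$. If $\psi_i$ is maximal at $z$, it is at most $\rho(z,q)+\rho(p,i)-\rho(z,i)$. By~\eqref{eq:monge}, both bounds are at most $\rho(p,q)$.
\end{proof}

Cutting a path at an extremal position is in the spirit of Baptiste's dynamic program for scheduling unit jobs~\cite{Bap06}. We combine it with a first-passage decomposition, which we solve by subtraction.

\begin{lemma}\label{lem:sum}
Let $A_t(0),A_t(1)$, for $t\in[n]$, be elements of a possibly noncommutative ring. Then
\[
\sum_{B\text{ basis of }M}A_1(\mathbf 1_B(1))\,A_2(\mathbf 1_B(2))\cdots A_n(\mathbf 1_B(n))
\]
can be computed with $O(n^8)$ ring operations.
\end{lemma}
\begin{proof}
The weight of a path is the ordered product of the factors $A_t(h(t)-h(t-1))$. Let $Z(P,Q)$ be the total weight of the valid paths from $P$ to $Q$. We want $Z((0,0),(n,k))$.

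For $i$ smaller than the position of $P$, let $Z^i_{\alpha,\beta}(P,Q)$ be the total weight of those valid paths whose \emph{interior} points satisfy $\varphi_i\le\alpha$ and $\psi_i\le\beta$. We only consider this quantity when both $P$ and $Q$ satisfy $\varphi_i\le\alpha+1$ and $\psi_i\le\beta+1$. As $|\varphi_i|,|\psi_i|\le 2n$, we may take $-2n-1\le\alpha,\beta\le 2n$, and $Z^i_{2n,2n}=Z$.

For $\alpha<2n$ we claim that
\begin{equation}\label{eq:rec}
Z^i_{\alpha,\beta}(P,Q)=Z^i_{\alpha+1,\beta}(P,Q)-\sum_R Z^i_{\alpha,\beta}(P,R)\,Z^i_{\alpha+1,\beta}(R,Q).
\end{equation}
Here $R$ runs over the points with position strictly between those of $P$ and $Q$ that satisfy $\varphi_i(R)=\alpha+1$ and $\psi_i(R)\le\beta$. Indeed, a path counted by $Z^i_{\alpha+1,\beta}$ but not by $Z^i_{\alpha,\beta}$ has a first interior point $R$ with $\varphi_i(R)=\alpha+1$, and we cut it there. Conversely, concatenate two paths counted in the summand for $R$. The maximum of $\varphi_i$ is attained at $R$, so the result is valid by Lemma~\ref{lem:split}. This proves~\eqref{eq:rec}. All its terms satisfy our condition on endpoints. Exchanging the roles of $(\varphi_i,\alpha)$ and $(\psi_i,\beta)$ gives the analogous identity for $\beta<2n$.

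Next let $P=(i,a)$. The validity constraints between $P$ and a later point say exactly that the later point satisfies $\varphi_i\le a$ and $\psi_i\le-a$. Hence, if $Q$ has position at least $i+2$,
\begin{equation}\label{eq:first}
Z(P,Q)=\sum_{\varepsilon}A_{i+1}(\varepsilon)\,Z^i_{a,-a}\bigl((i+1,a+\varepsilon),Q\bigr).
\end{equation}
The sum is over those $\varepsilon\in\{0,1\}$ for which $(i+1,a+\varepsilon)$ and $Q$ are both points satisfying these two bounds. Paths with one step are treated directly.

We proceed by increasing length of the paths. For each length we first obtain $Z$ from~\eqref{eq:first}. Then we obtain all $Z^i_{\alpha,\beta}$, by decreasing $\alpha+\beta$, from~\eqref{eq:rec} and its analogue. There are $O(n^7)$ quantities. Each takes $O(n)$ operations, since $R$ is determined by its position.
\end{proof}

The last ingredient is a way to find the connected flats.

\begin{lemma}\label{lem:list}
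The connected flats of a loopless positroid $M$ can be listed in time $n^{O(1)}\cf(M)$.
\end{lemma}
\begin{proof}
Start with the components of $M$. For each listed set $G$ and each arc $K$ of $G$, add the components of $M|\cl(K)$. All listed sets are connected flats, and each is processed once, in polynomial time.

Let $F$ be a connected flat and $G$ a minimal listed set containing it. If $F\ne G$, then $F$ lies in a hyperplane $H$ of $M|G$. By Lemma~\ref{lem:gap}(a), it lies in a single gap $K$ of $G\setminus H$ in $G$. The component of $M|\cl(K)$ containing $F$ is listed and is contained in $H$. This contradicts the minimality of $G$.
\end{proof}

We can now prove our main result.

\begin{theorem}[Recognizing positroid quotients]\label{thm:main}
Let $N$ and $M$ be positroids on $[n]$, of arbitrary ranks. Then $N\le_QM$ if and only if every loop of $M$ is a loop of $N$ and, after deleting these loops, the inequalities~\eqref{eq:crit} hold. Whether $N\le_QM$ can be decided in time
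\[
n^{O(1)}\cdot\bigl(1+\min\{\cf(M),\cf(N^*)\}\bigr).
\]
In particular, it can be decided in polynomial time if $M$ or $N^*$ is an arc positroid. This is the case whenever at least one of $N$ and $M$ is an LPM or a multi-path matroid.
\end{theorem}
\begin{proof}
The criterion is Proposition~\ref{prop:crit}. To test it, list the connected flats $F$ by Lemma~\ref{lem:list}. For each $F$ and each $e\in F$ we test all sets $D$ that contain $e$. After restricting to $F$, rotating and relabelling, we may assume that $F=[m]$ and $e=m$. Then the gaps of $D=\{d_1<\dots<d_s=m\}$ are the nonempty open intervals $(d_{j-1},d_j)$, where $d_0=0$.

Consider matrices over $\mathbb Z[q]$ indexed by $\{0,\dots,m\}$, with matrix units $E_{x,t}$. Put
\[
A_t(1)=I,\qquad A_t(0)=I+\sum_{x<t}q^{\,r_N((x,t))}E_{x,t}.
\]
The $(0,m)$ entry of the sum in Lemma~\ref{lem:sum}, taken for $M|F$, is
\[
\sum_{B\text{ basis of }M|F}\ \ \sum_{m\in D\subseteq F\setminus B}q^{\,\sum_j r_N((d_{j-1},d_j))}.
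\]
No cancellation occurs in this sum. So~\eqref{eq:crit} holds for all these $D$ exactly if the polynomial has no term of degree less than $r_N(F)$. The quantities computed in Lemma~\ref{lem:sum} are total weights of sets of paths. Their entries have degree at most $m$ and coefficients at most $4^m$, so each ring operation takes polynomial time.

This gives the bound with $\cf(M)$. By (Q4) we may run the same test on $(M^*,N^*)$ in parallel, which gives the minimum. The last claims follow from~\eqref{eq:cf} and Lemma~\ref{lem:examples}.
\end{proof}

\subsection{The other half of the hypothesis}

By Theorem~\ref{thm:main} the problem is tractable if $M$ or $N^*$ is an interval positroid. We show that putting this hypothesis on the other side does not help.

\begin{theorem}\label{thm:hard}
Deciding whether $N\le_QM$ is coNP-complete, even if both $N$ and $M^*$ are interval positroids.
\end{theorem}
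\begin{proof}
A violation of (Q2) certifies a negative answer. For hardness we pass through a colouring problem. Its ground set is a row
\[
X_T,\dots,X_1,\ e,\ Y_1,\dots,Y_T,
\]
where $e$ is a single element and the other terms are \emph{blocks}. A block has a positive integer weight $w$ and consists of $2w$ consecutive elements. Let $R(p,q)$ be the interval formed by $X_p,\dots,X_1,e,Y_1,\dots,Y_q$. We are given a red and a blue chain of such intervals, each totally ordered by inclusion, and each member has a \emph{demand}. A red-blue colouring of the blocks is \emph{feasible} if every member of either chain contains blocks of its own colour of total weight at least its demand.

\emph{Step 1: From colourings to quotients.} Replacing demands by their running maxima along each chain does not affect feasibility, so assume that they are nondecreasing. Let $M$ be the transversal matroid presented by $w$ copies of each block of weight $w$, together with copies of the members of the red chain. We choose the multiplicities so that the number of red copies contained in a red member equals its demand. Define $P$ in the same way from the blue chain, and let $N=P^*$. By Lemma~\ref{lem:examples}, $M^*$ and $N$ are interval positroids. Their decorated permutations are determined by ranks of arcs, which can be found by bipartite matching. We claim that $N\not\le_QM$ if and only if a feasible colouring exists.

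By (Q3), $N\not\le_QM$ means that circuits $C$ of $M$ and $D$ of $P$ share exactly one element. By~\eqref{eq:trans}, for each $x\in C$ the set $C-x$ is matched onto all sets that meet $C$. So if $C$ meets a block of weight $w$, it contains at least $w+1$ of its elements. The same holds for $D$. Hence no block meets both circuits, and $C\cap D=\{e\}$. Colour the blocks meeting $C$ red and the others blue. The set $C-e$ is matched onto all copies of red members and of red blocks. A red block of weight $w$ has at most $w$ elements left for the former, so the red demands are met. The same argument with $D$ gives the blue demands.

Conversely, take a feasible colouring and let $X$ be the union of the red blocks. Match the copies of each red block into that block. By the demands, the copies of the red members can be matched greedily, in increasing order, into the rest of $X$. Now all sets meeting $X+e$ are matched into $X$, so $e\in\cl_M(X)$. Likewise $e$ is in the closure in $P$ of the blue blocks. This gives circuits of $M$ and $P$ meeting exactly in $e$.

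\emph{Step 2: From exact covers to colourings.} Let $Q_1,\dots,Q_k$ be $3$-subsets whose union has $3\nu$ elements. It is NP-complete to decide whether some $S\subseteq[k]$ indexes a partition of this union~\cite{GJ79}. Such an $S$ has size $\nu$. List the union $k^2+1$ times in a row, as $u_1,\dots,u_m$. Put $T=mk$ and $b=T+1$, and write $\langle x,y,z\rangle=xb^2+yb+z$. For $0\le y,z\le T$ these numbers compare lexicographically.

For $p=(t-1)k+i$ with $i\in[k]$, call $i$ the \emph{index} of $p$. Let $\varepsilon_p=1$ if $u_t\in Q_i$, and $\varepsilon_p=0$ otherwise. Let $\sigma_t=\varepsilon_1+\dots+\varepsilon_{tk}$. Give $X_p$ the weight $\langle1,1,\varepsilon_p\rangle$ and $Y_p$ the weight $\langle1,0,0\rangle$. The ground set has polynomial size. The chains are as follows.
\begin{itemize}
\item Red: $R(p,p)$ for $1\le p\le T$. The demand is $\langle p,t\nu,t\rangle$ if $p=tk$ for an integer $t$, and $\langle p,0,0\rangle$ otherwise.
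\item Blue: $R(p+k,p)$ for $0\le p\le T-k$. The demand is $\langle p+k-\nu,\,t(k-\nu),\,\sigma_t-t\rangle$ if $p+k=tk$ for an integer $t$, and $\langle p+k-\nu,0,0\rangle$ otherwise. The last blue member is $R(T,T)$, whose demand is the total weight minus $\langle T,m\nu,m\rangle$.
\end{itemize}
Given an exact cover $S$, colour $X_p$ red and $Y_p$ blue if the index of $p$ is in $S$, and the other way round otherwise. Then $R(p,p)$ has $p$ red blocks and $R(p+k,p)$ has $p+k-\nu$ blue blocks. Among $X_1,\dots,X_{tk}$ there are $t\nu$ red blocks, and their values $\varepsilon_p$ add up to $t$. So the colouring is feasible.

Conversely, take a feasible colouring. Let $f(p)$ and $g(p)$ count the red blocks among $X_1,\dots,X_p$ and $Y_1,\dots,Y_p$, respectively. The leading digits give
\[
f(p)+g(p)\ge p,\qquad f(p+k)+g(p)\le p+\nu,
\]
and therefore
\begin{equation}\label{eq:window}
f(p+k)-f(p)\le\nu\qquad(0\le p\le T-k).
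\end{equation}
The two demands on $R(T,T)$ add up to the total weight, so both are met with equality. Thus $f(T)=m\nu$ and $g(T)=m(k-\nu)$. Now~\eqref{eq:window} forces $f(tk)=t\nu$ for all $t$, and the two preceding inequalities give $g(tk)=t(k-\nu)$. So on the red member $R(tk,tk)$ and the blue member $R(tk,(t-1)k)$, the two leading digits agree with those of the demand. The last digits then show that the values $\varepsilon_p$ of the red blocks among $X_1,\dots,X_{tk}$ add up to at least $t$ and at most $t$.

Let $S_t=\{i\in[k]:X_{(t-1)k+i}\text{ is red}\}$. We have shown that $|S_t|=\nu$ and that $u_t\in Q_i$ for exactly one $i\in S_t$. By~\eqref{eq:window}, $|S_{t+1}\cap[i]|\le|S_t\cap[i]|$ for all $i$. Hence the integer $\sum_{i\in[k]}|S_t\cap[i]|\in[0,k^2]$ drops whenever $S_t$ changes. So $S_t$ is constant during one of the $k^2+1$ passes through the union, and its value there is an exact cover.
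\end{proof}

\section{Interval positroids and the nonnegative flag variety}

When both $M$ and $N^*$ are interval positroids, the obstruction of Example~\ref{ex:nonlocal} disappears. The reason is the following lemma, which holds for arbitrary matroids.

\begin{lemma}\label{lem:local}
Let $C$ be a circuit of $M$ and $D$ a cocircuit of $N$ with $C\cap D=\{e\}$. Let $C\subseteq F\subseteq\cl_M(C)$ and $D\subseteq G\subseteq\cl_{N^*}(D)$. Then
\[
\delta(X\cup F)<\delta(X)\qquad\text{whenever}\qquad F\setminus G\subseteq X\subseteq[n]\setminus G.
\]
\end{lemma}
\begin{proof}
Since $C-e$ spans $F$ in $M$ and $D-e$ spans $G$ in $N^*$,
\[
r_M(F)-r_M(F\setminus G)\le|(C-e)\cap G|,\qquad r_{N^*}(G)-r_{N^*}(G\setminus F)\le|(D-e)\cap F|.
\]
The sets on the right are disjoint subsets of $(F\cap G)-e$. With $H=[n]\setminus G$, the formula for the dual rank gives
\[
r_{N^*}(G)-r_{N^*}(G\setminus F)=|F\cap G|-r_N(H\cup F)+r_N(H).
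\]
Adding the two inequalities yields $r_M(F)-r_M(F\setminus G)<r_N(H\cup F)-r_N(H)$. By submodularity, the left side is at least $r_M(X\cup F)-r_M(X)$ and the right side is at most $r_N(X\cup F)-r_N(X)$.
\end{proof}

To realize a quotient $N\le_QM$ we use Higgs' construction~\cite{Hig68,Kun86}. Let $Z=\{n+1,\dots,n+d\}$. The \emph{Higgs major} is the matroid $W$ on $[n+d]$ with rank function
\[
r_W(X\cup Y)=\min\{r_M(X)+|Y|,\ r_N(X)+d\}\qquad(X\subseteq[n],\ Y\subseteq Z).
\]
It satisfies $W\setminus Z=M$ and $W/Z=N$. The set $Z$ is independent and $[n]$ is spanning. Extending the ground set to encode a flag is also the method of~\cite[Section 7]{BEW22} in the case $d=1$.

\begin{lemma}\label{lem:major}
If $M$ and $N^*$ are interval positroids and $N\le_QM$, then $W$ is a positroid.
\end{lemma}
\begin{proof}
Let $C$ be a circuit and $D$ a cocircuit of $W$ with $C\cap D=\emptyset$. Then $D$ avoids $\cl_W(C)$ and $C$ avoids $\cl_{W^*}(D)$. By Theorem~\ref{thm:dS} it suffices to show that they do not cross.

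If $C\subseteq[n]$, then $C$ is a circuit of $M$. It spans an interval containing it, and $D$ avoids that interval.

Otherwise write $C=X\cup Y$ with $z\in Y\subseteq Z$ and $X\subseteq[n]$. As $r_W(C-z)=r_W(C)$, we must have $r_W(C)=r_N(X)+d=r_W(X\cup Z)$. So $Z\subseteq\cl_W(C)$, and $D\subseteq[n]$. Thus $D$ is a circuit of $W^*\setminus Z=N^*$. It spans in $W^*$ an interval containing it, and $C$ avoids that interval.
\end{proof}

Let $U(M)$ and $L(M)$ be the smallest and the largest basis of $M$ in the Gale order. For an LPM these are its two bounding paths.

\begin{theorem}\label{thm:flag}
Let $M$ and $N^*$ be interval positroids on $[n]$. The following are equivalent:
\begin{itemize}
\item[(i)] $N\le_QM$;
\item[(ii)] $N\trianglelefteq_QM$;
\item[(iii)] $N$ and $M$ are constituents of a common point of $\Fl$;
\item[(iv)] $U(N)\subseteq U(M)$ and $L(N)\subseteq L(M)$, and every interval $J$ satisfies $r_N(J)\le r_M(J)$ and $r_{M^*}(J)\le r_{N^*}(J)$.
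\end{itemize}
\end{theorem}
\begin{proof}
The implications (iii) $\Rightarrow$ (ii) $\Rightarrow$ (i) are clear.

(i) $\Rightarrow$ (iii): By Lemma~\ref{lem:major}, a nonnegative subspace $V\subseteq\R^{n+d}$ represents $W$. For $0\le i\le d$ let $Z_i$ consist of the last $i$ elements of $Z$. Let $V^{(i)}$ be the projection to $\R^n$ of the space of vectors in $V$ that vanish on $Z_i$. Since $Z_i$ is independent and $[n]$ is spanning, $V^{(i)}$ has dimension $r(M)-i$. Up to a common factor, its Pl\"ucker coordinate at $B$ is that of $V$ at $B\cup Z_i$. Hence $V^{(d)}\subset\dots\subset V^{(0)}$ is a flag of nonnegative subspaces of consecutive dimensions. Its ends represent $N$ and $M$, and Theorem~\ref{thm:BlK} applies.

(i) $\Leftrightarrow$ (iv): The bases $U$ and $L$ are found greedily from the left and from the right. So the two inclusions say that $\delta$ is monotone on initial segments and on final segments. The two inequalities say that $\delta(J)\ge0$ and $\delta([n]\setminus J)\le d$. Thus (iv) follows from (Q2).

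Conversely, suppose that (i) fails. By (Q3) and our hypothesis, Lemma~\ref{lem:local} applies with two intersecting intervals $F$ and $G$. In each of the following cases (iv) fails.

\emph{Case 1:} $F\subseteq G$. Taking $X=\emptyset$ gives $\delta(F)<0$.

\emph{Case 2:} $G\subseteq F$. Taking $X=[n]\setminus G$ gives $d<\delta([n]\setminus G)$.

\emph{Case 3:} $\min F<\min G$ and $\max F<\max G$. Taking $X=[1,\min G)$ gives $\delta([1,\max F])<\delta(X)$, so $\delta$ is not monotone on initial segments. The remaining case is symmetric.
\end{proof}

Next we show that neither class in Theorem~\ref{thm:flag} can be enlarged, even if the other matroid is required to be an LPM.

\begin{proposition}\label{prop:sharp}
A loopless positroid $M$ is an interval positroid if and only if, for every LPM $N\le_QM$, some point of $\Fl$ has both $N$ and $M$ as constituents. The dual statement holds for LPM lifts of coloop-free positroids.
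\end{proposition}
\begin{proof}
One direction is Theorem~\ref{thm:flag}. Suppose that $M$ is not an interval positroid. Then some circuit $C$ is disjoint from a cocircuit $D$ that meets $[\min C,\max C]$. By Theorem~\ref{thm:dS}, $D$ lies between two consecutive elements of $C$. So there are $A=[1,u]$ and $B=[\ell,n]$ with $D\subseteq(u,\ell)$ and
\[
r(A\cup B)<r(A)+r(B).
\]
Choose them minimal, and put $I=[u,\ell]$ and $O=[n]\setminus I$. By minimality,
\[
r(O+\ell)=r(A-u)+r(B),\qquad r(O+u)=r(A)+r(B-\ell).
\]
Comparing with the strict inequality gives $r(A)=r(A-u)+1$ and $r(O+\ell)=r(O+u)=r(A\cup B)$. Consequently $r(O+u)>r(O)$. Thus $u$ and $\ell$ are parallel non-loops of $M/O$. As the cocircuit $D$ of $M/O$ misses $u$, the rank of $M/O$ is at least two.

The set $O$ is a flat. Otherwise some $x\in(u,\ell)$ lies in a circuit contained in $O+x$, which meets $O$ because $M$ is loopless. A cocircuit of $M/O$ through $u$ contains $\ell$ but not $x$, so it would cross this circuit. By (Q1), the rank one LPM $N$ whose non-loops are the elements of $I$ is a quotient of $M$.

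Assume that $V_1\subset\dots\subset V_n$ is a point of $\Fl$ with constituents $N$ and $M$. Then $V_1$ is spanned by a vector $v$ that is positive on $I$ and zero elsewhere. Each $V_j\cap\R^I$ is nonnegative. Indeed, up to a common factor its Pl\"ucker coordinates are those of $V_j$ at $S\cup P$, where $S\subseteq I$ and $P$ is a fixed basis of $O$ in the matroid of $V_j$. The sign does not depend on $S$, since $I$ is an interval. The dimension of $V_j\cap\R^I$ grows in steps of at most one, and for $j=r(M)$ this space represents $M/O$. So for some $j\le r(M)$ it is a plane, spanned by $v$ and some $w$. Nonnegativity means that $w_i/v_i$ is monotone on $I$. Since $u$ and $\ell$ are parallel in $M/O$, we have $w_u/v_u=w_\ell/v_\ell$. Hence $w$ is a multiple of $v$, a contradiction.

For the dual statement, take orthogonal complements and negate every second coordinate. This preserves $\Fl$ and dualizes the constituents.
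\end{proof}

Outside these classes even ordinary representability can fail.

\begin{example}\label{ex:vamos}
Let $N=M[13,46]$, the rank two LPM on $[6]$ whose parallel pairs are $12$ and $56$. Let $M$ be the dual of the rank two matroid with parallel classes $12$, $34$, $56$. Its circuits are $1234$, $3456$ and $1256$, so it is an arc positroid. By (Q1),
\[
U_{0,6}\le_QU_{1,6}\le_QN\le_QU_{3,6}\le_QM\le_QU_{5,6}\le_QU_{6,6}
\]
is a full flag of positroids. Suppose that $V'\subseteq V$ represent $N$ and $M$ over some field. Then $V^\perp\subseteq V'^\perp$ contains vectors $x$ and $y$ with supports $1256$ and $1234$. As $1$ and $2$ are parallel in $M^*$, we can scale them to agree on $12$. The restriction of $N$ to $1256$ is the direct sum of its two parallel pairs, so the part $x'$ of $x$ supported on $12$ lies in $V'^\perp$. Then $y-x'\in V'^\perp$ has support $34$, although $34$ is independent in $N$. So the flag is representable over no field.

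This is the classical V\'amos obstruction: $M$ and $N$ are the deletion and the contraction of a suitable pair of elements of the V\'amos matroid.
\end{example}

\section{On the conjecture of Mcalmon, Oh, and Xiang}

Let $M$ be a positroid without loops or coloops. The \emph{arrow} starting at $i$ is the shortest arc $K$ starting at $i$ with $i\in\cl(K-i)$. If $j$ is its last element, then by the exchange property it is also the shortest arc ending at $j$ with $j\in\cl(K-j)$. So every element starts one arrow and ends one arrow. For LPMs, the arrows are the row- and column-intervals of~\cite{BK24}.

In the formulation of~\cite[Section 5]{BK24}, the conjecture asserts that $N\trianglelefteq_QM$ if and only if every arrow of $M$ is a union of arrows of $N$. We use the dual form of a theorem of Oh and Xiang~\cite[Section 4]{OX22}: an arc is a union of circuits if and only if it is a union of arrows.

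\begin{theorem}\label{thm:arc}
Let $M$ and $N^*$ be arc positroids on $[n]$. For instance, $N$ and $M$ may be any two multi-path matroids. The following are equivalent:
\begin{itemize}
\item[(i)] $N\le_QM$;
\item[(ii)] $\delta(K)\le\delta(K')$ for all arcs $K\subseteq K'$.
\end{itemize}
If $N$ and $M$ have no loops or coloops, these are also equivalent to:
\begin{itemize}
\item[(iii)] every arrow of $M$ is a union of arrows of $N$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) $\Rightarrow$ (ii): This follows from (Q2).

(ii) $\Rightarrow$ (i): If (i) fails, Lemma~\ref{lem:local} applies with two arcs $F$ and $G$. Let $H$ be the arc complementary to $G$. If $F\cup H=[n]$, then $X=H$ gives $\delta([n])<\delta(H)$. Otherwise $F\cap H$ is an arc, and $X=F\cap H$ gives $\delta(F)<\delta(F\cap H)$. Both contradict (ii).

(i) $\Rightarrow$ (iii): An arrow of $M$ is a union of circuits of $M$, hence of circuits of $N$, hence of arrows of $N$.

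(iii) $\Rightarrow$ (ii): Let $K$ be an arc and $i$ one of its ends. It suffices to show that $i\in\cl_M(K-i)$ implies $i\in\cl_N(K-i)$. This is clear for $K=[n]$, since $N$ has no coloops. Otherwise, $K$ contains an arrow of $M$ with end $i$. By (iii) it contains an arrow of $N$ through $i$. That arrow has $i$ as an end, so $i\in\cl_N(K-i)$.
\end{proof}

Condition (ii) says that the Grassmann necklace and conecklace of $N$ are contained, term by term, in those of $M$. So Theorem~\ref{thm:arc} also extends~\cite[Theorem 1.4]{CFGSZ26}, which is the case of two LPMs. Example~\ref{ex:nonlocal} and its dual show that neither of the two hypotheses can be dropped. Together with Theorem~\ref{thm:flag} we obtain:

\begin{corollary}\label{cor:mox}
Let $M$ and $N^*$ be interval positroids without loops or coloops. Then $N\trianglelefteq_QM$ if and only if every arrow of $M$ is a union of arrows of $N$.
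\end{corollary}

The corollary does not extend to arc positroids. The pair in Example~\ref{ex:vamos} satisfies the condition on arrows but is not representable.

\section{Further remarks}

\subsection{Higgs lifts}
It is observed in~\cite[Section 6.3]{BK24} that LPMs are not closed under Higgs lifts. The space $V^{(i)}$ in the proof of Theorem~\ref{thm:flag} represents the matroid with rank function $\min\{r_M,\ r_N+d-i\}$, which is a Higgs lift of $N$ towards $M$. Hence all Higgs lifts between two LPMs are positroids, and they are constituents of one point of $\Fl$.

\subsection{Faster tests and representability}
We have not optimized the exponent in Theorem~\ref{thm:main}, and our algorithm relies on subtraction.

\begin{question}
Can Lemma~\ref{lem:sum} be proved without subtraction?
\end{question}

Theorem~\ref{thm:main} concerns the relation $\le_Q$. We have characterized $\trianglelefteq_Q$ only under the hypotheses of Theorem~\ref{thm:flag}. By the dual of Example~\ref{ex:vamos}, a positroid quotient of an LPM need not even form a representable pair with it.

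\begin{question}
For which positroid quotients $N$ of an LPM $M$ is the pair $(N,M)$ representable over $\R$?
\end{question}

\end{document}
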